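\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Internal aggregation chains]{Internal aggregation clusters in the large}
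\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In internal diffusion limited aggregation, particles leave a source one after another, move according to a Markov chain, and stop at the first vacant site. On the binary tree this builds a digital search tree. We determine the Doob--Martin compactification of the chain of occupied sets for every locally finite driving chain that exits all finite sets. The boundary points correspond to nonnegative functions $h$ on the sites that are harmonic where they are positive. Conditioning on such a point amounts to $h$-transforming every particle, and all boundary points are minimal. Moreover, the Doob--Martin kernel factorizes over sites up to an error $O(1/n)$, uniformly over all target clusters of size $n$. The proof rests on a formula that expresses all aggregation probabilities as mixed volumes, so that the Alexandrov--Fenchel inequality applies to them. As one consequence, aggregation on $\bZ^d$ conditioned to pass through clusters that exhaust the lattice, whatever their shapes, converges to the unconditioned process. We also extend the classification of extremal radix sort bridges by Evans and Wakolbinger from the binary tree to general graphs.
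\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

Many data structures find a place for a new item by letting it travel from a fixed entry point until there is room for it. In a {\em digital search tree} the item is a binary string, its bits steer it down the binary tree, and it stays at the first vacant vertex. In a {\em radix sort tree} it goes on until it has parted from all the other strings. For random strings the route is a Markov chain, and both rules make sense for a Markov chain on any graph. The first is then known as {\em internal diffusion limited aggregation}, a model due to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}.

The typical behavior of this model is well understood in the main examples. For simple random walk on $\bZ^d$ the occupied set is asymptotically a ball \cite{LBG}, with at most logarithmic fluctuations when $d \ge 2$ \cite{JLS, AG}. On cylinders, the time needed to forget the initial state is studied in \cite{LS}. Doob--Martin theory asks a different question: what are all the ways of conditioning the growth on its remote future?

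Evans and Wakolbinger \cite{EW} answered this question for radix sort trees built from fair coin-tossing sequences. Up to mixtures, conditioning can only replace coin-tossing measure by another diffuse law for the strings. Digital search trees are among the {\em trickle-down processes} whose boundaries were found by Evans, Gr\"ubel and Wakolbinger \cite{EGW}. That framework permits more general routing than ours, but it requires an acyclic graph and a state that records how many particles have crossed each edge. On a tree the occupied set determines these counts, and they lead to an explicit Doob--Martin kernel. In general it does not determine them. The case of simple random walk on $\bZ$ is equivalent to the boundary problem for the Eulerian numbers, which was solved by Gnedin and Olshanski \cite{GO}. We know of no earlier result of this kind for $\bZ^d$ with $d \ge 2$. A recurring difficulty in the subject is to decide whether every boundary point is minimal. This has been settled one model at a time, for instance in \cite{Remy, EW, Tar, BE, Zha}.

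We show here that the answer found for strings holds for aggregation on an arbitrary graph: {\em conditioning the cluster in the large is the same as conditioning each particle independently, and every boundary point is minimal}. No explicit kernel is available in this generality, and convex geometry takes its place.

We need some notation. Let $V$ be a countable set of {\em sites}, let $o \in V$, and let $P$ be a stochastic matrix on $V$. A Markov chain with this matrix is called a {\em walk}. A {\em path} is a sequence $(x_0, \ldots, x_\ell)$ whose {\em weight} $\prod_i P(x_{i-1},x_i)$ is positive. For $D \subseteq V$, write $\partial D$ for the set of $y \notin D$ such that $P(x,y)>0$ for some $x \in D$. We assume throughout that
\begin{itemize}
\item each row of $P$ has finitely many nonzero entries;
\item every site can be reached by a path from $o$;
\item from any starting site, the walk almost surely exits every finite set.
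\end{itemize}
Neither reversibility nor irreducibility is assumed.

Take independent walks started at $o$. Put $R_0 := \emptyset$, and obtain $R_n$ by adding to $R_{n-1}$ the first site outside $R_{n-1}$ that the $n^{\mathrm{th}}$ walk visits. We call $(R_n)_{n \in \bN}$ the {\em aggregation chain driven by $P$}. A {\em cluster} is a finite set $A \ni o$ each of whose sites can be reached from $o$ by a path in $A$. The possible values of $R_n$ form the finite set $\bS_n$ of clusters with $n$ sites.

We use the following facts from Doob--Martin theory; see \cite{Doob} and the summaries in \cite{EGW, EW}. The {\em bridge} to $A \in \bS_n$ is $(R_1, \ldots, R_n)$ conditioned on $\{R_n = A\}$. The {\em Doob--Martin kernel} is
\[
K(B,A) := \frac{\bP\{R_m = B \mid R_n = A\}}{\bP\{R_m = B\}}
= \frac{\bP\{R_n = A \mid R_m = B\}}{\bP\{R_n = A\}}
\]
for $B \in \bS_m$ and $m \le n$, with $K(B,A) := 0$ for $m>n$. If $\# A_k \to \infty$, then the initial segments of the bridges to $A_k$ converge in distribution exactly when $K(\cdot, A_k)$ converges pointwise. The limit functions make up the {\em full Doob--Martin boundary}.

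An {\em infinite bridge} is a Markov chain $(R_n^\infty)_{n \in \bN}$ with $R_n^\infty \in \bS_n$ that shares the backward transition probabilities of $(R_n)_{n \in \bN}$. The relation $\bP\{R_n^\infty = A\} = \Phi(A) \, \bP\{R_n = A\}$ matches the laws of infinite bridges with the nonnegative harmonic functions $\Phi$ of the aggregation chain, normalized by $\Phi(\{o\}) = 1$. Such a function is extremal if and only if its bridge has a trivial tail $\sigma$-field. The extremal functions form a subset of the full boundary, the {\em minimal boundary}, and every $\Phi$ is a unique mixture of them.

Let $\cH$ be the set of functions $h : V \to [0,\infty)$ such that, with $D_h := \{h>0\}$,
\begin{itemize}
\item $h(o) = 1$ and $h = Ph$ on $D_h$;
\item every site of $D_h$ can be reached from $o$ by a path in $D_h$.
\end{itemize}
For $h \in \cH$, define a stochastic matrix on $D_h$ and a function on clusters by
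\[
P^h(x,y) := \frac{P(x,y) h(y)}{h(x)}, \qquad \Phi_h(B) := \prod_{x \in B} h(x).
\]

Each cluster $A \in \bS_n$ also gives rise to a function on sites. For $z \in A$, let $H_A(x,z)$ be the probability that a walk from $x$ visits $z$ before it is first outside $A$. In particular, $H_A(z,z) = 1$, and $H_A(x,z) = 0$ for $x \notin A$. Put
\begin{equation}
\label{def_hA}
\lambda_A(z) := \bP\{R_{n-1} = A \setminus \{z\} \mid R_n = A\},
\qquad
h_A(x) := \sum_{z \in A} \lambda_A(z) \frac{H_A(x,z)}{H_A(o,z)}.
\end{equation}
Thus $h_A$ is the Martin kernel of a single walk killed outside $A$, averaged over the position of the site that the bridge fills last.

Here is our main result. Its proof is completed in Section~\ref{S:proof}.

\begin{theorem}
\label{T:main}
Consider the aggregation chain driven by $P$.
\begin{itemize}
\item[(a)] The map $h \mapsto \Phi_h$ is a bijection from $\cH$ onto the full Doob--Martin boundary, and the full boundary equals the minimal boundary. The infinite bridges with trivial tail $\sigma$-field are exactly the aggregation chains driven by $P^h$, $h \in \cH$, and every infinite bridge is a unique mixture of these.
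\item[(b)] For each cluster $B$ there is a constant $C_B$ such that, for all clusters $A$,
\[
\Bigl| K(B,A) - \prod_{x \in B} h_A(x) \Bigr| \le \frac{C_B}{\# A}.
\]
The constant depends only on $\# B$ and on the smallest positive transition probability between sites of $B$.
\item[(c)] Let $h \in \cH$ and $\# A_k \to \infty$. The bridges to $A_k$ converge to the aggregation chain driven by $P^h$ if and only if $h_{A_k}(x) \to h(x)$ for every $x \in D_h$.
\end{itemize}
\end{theorem}

The order of the error in (b) cannot be improved; see Example~\ref{E:tree}.

\begin{corollary}
\label{C:Liouville}
The following are equivalent.
\begin{itemize}
\item[(i)] Every nonnegative solution of $f = Pf$ on $V$ is constant.
\item[(ii)] Whenever $A_k$ are clusters such that each site lies in $A_k$ for all large $k$, the bridges to $A_k$ converge to the unconditioned chain.
\item[(iii)] The unconditioned chain is the only infinite bridge that almost surely occupies every site eventually.
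\end{itemize}
In particular, {\rm (ii)} and {\rm (iii)} hold for simple random walk on $\bZ^d$, for every $d$.
\end{corollary}

The core of the proof is (b), which says that particles are nearly uncorrelated under any bridge. Exchangeability prevents their correlations from being much below zero, as in the finite de Finetti theorem of Diaconis and Freedman \cite{DFr}. For the opposite bound we prove in Theorem~\ref{T:volume} that the probability of filling a given set from given starting sites is a mixed volume of polytopes. This has a precursor on the line. There the probabilities are, up to normalization, the mixed Eulerian numbers, which Postnikov \cite{Pos} defined as mixed volumes of hypersimplices; see Petrov \cite{Pet} and Nadeau and Tewari \cite{NT} for the connection.

Sections~\ref{S:forward}, \ref{S:backward} and~\ref{S:kernel} treat the forward transition probabilities, the backward transition probabilities and the Doob--Martin kernel. Section~\ref{S:harmonic} shows that each $\Phi_h$ is an extremal harmonic function, and Section~\ref{S:proof} proves the two results above. Section~\ref{S:examples} contains examples. In Section~\ref{S:radix} we find the minimal boundary for the radix sort rule on a general graph, which contains the classification in \cite{EW} as a special case.

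\section{Forward transition probabilities}
\label{S:forward}

The definition of $H_A$ makes sense for any finite set $A$, and the aggregation chain steps from $A \setminus \{z\}$ to $A$ with probability $H_A(o,z)$. We will need to release particles from other sites as well. If $\# A = n$, let $p_A(x_1 \cdots x_n)$ be the probability that particles released in turn from $x_1, \ldots, x_n$, with all sites vacant at first, come to occupy exactly $A$. It is zero unless every $x_i$ lies in $A$.

By the {\em abelian property} of Diaconis and Fulton \cite{DF}, $p_A$ is a symmetric function of $x_1, \ldots, x_n$. We therefore write a {\em configuration}, meaning a finite multiset of sites, as a monomial $\xi = x_1 \cdots x_n$, and we put $|\xi| := n$. A finite set is identified with the configuration that has one particle on each of its sites. For example, $\bP\{R_n = A\} = p_A(o^n)$ and
\begin{equation}
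\label{kernel_p}
K(B,A) = \frac{p_A(B o^{n-m})}{p_A(o^n)}, \qquad B \in \bS_m, \ A \in \bS_n, \ m \le n.
\end{equation}

A particle released on an occupied site must take a step, so
\[
p_A(x x \xi) = \sum_y P(x,y) \, p_A(x y \xi).
\]
Call it a {\em legal move} when a particle that shares its site with another one takes a step according to $P$. Along any adapted sequence of legal moves, the value of $p_A$ is a bounded martingale. Hence
\begin{equation}
\label{legal}
p_A(\xi) = \bE[p_A(\xi')]
\end{equation}
if $\xi'$ is the configuration reached from $\xi$ at an almost surely finite stopping time.

Conditioning on the set occupied before the last release gives
\begin{equation}
\label{last}
p_A(\xi x) = \sum_{z \in A} p_{A \setminus \{z\}}(\xi) \, H_A(x,z).
\end{equation}
If $A$ contains a path of weight $\pi$ from $x$ to $y$, then $\pi H_A(y,z) \le H_A(x,z)$ for all $z \in A$. In that case \eqref{last} yields the Harnack inequality
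\begin{equation}
\label{Harnack}
\pi \, p_A(\xi y) \le p_A(\xi x).
\end{equation}

Let $P_A$ be the restriction of $P$ to $A \times A$ and put $L_A := I - P_A$. Because the walk exits $A$, the inverse $G_A := L_A^{-1} = \sum_{k \ge 0} P_A^k$ exists and is nonnegative. For a row vector $t \in \bR_+^A$ define
\[
Q_A(t) := \{f \in \bR_+^A : f \le t + f P_A\}.
\]
This is a polytope, since its elements satisfy $f \le t G_A$.

Recall that the {\em mixed volume} $\MV$ is the symmetric function of $n$ nonempty compact convex subsets of $\bR^n$ for which
\[
\Vol\Bigl(\sum_i t_i Q_i\Bigr) = \sum_{i_1, \ldots, i_n} \MV(Q_{i_1}, \ldots, Q_{i_n}) \, t_{i_1} \cdots t_{i_n}, \qquad t_i \ge 0.
\]
It is linear in each argument with respect to nonnegative Minkowski combinations \cite[Section~5.1]{Sch}. The {\em Alexandrov--Fenchel inequality} \cite[Theorem~7.3.1]{Sch} states that
\[
\MV(Q,Q',Q_3,\ldots,Q_n)^2 \ge \MV(Q,Q,Q_3,\ldots,Q_n) \MV(Q',Q',Q_3,\ldots,Q_n).
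\]

\begin{theorem}
\label{T:volume}
For every set $A$ of $n \ge 1$ sites and all $x_1, \ldots, x_n \in A$,
\[
p_A(x_1 \cdots x_n) = n! \, \det(L_A) \, \MV\bigl(Q_A(\delta_{x_1}), \ldots, Q_A(\delta_{x_n})\bigr),
\]
where $\delta_x$ is the unit vector at $x$.
\end{theorem}

\begin{proof}
We first show that $Q_A(s+t) = Q_A(s) + Q_A(t)$. The inclusion $\supseteq$ is clear. If $f \in Q_A(s+t)$, then $f = (s+t+fP_A) \Lambda$ for some diagonal matrix $\Lambda$ with entries in $[0,1]$. Thus $f = f' + f''$, where
\[
f' := s \Lambda \sum_{k \ge 0} (P_A \Lambda)^k, \qquad f'' := t \Lambda \sum_{k \ge 0} (P_A \Lambda)^k.
\]
We have $0 \le f' = (s + f' P_A)\Lambda \le s + f' P_A$, so $f' \in Q_A(s)$. Likewise $f'' \in Q_A(t)$. Since also $Q_A(ct) = c \, Q_A(t)$ for $c \ge 0$, it follows that
\begin{equation}
\label{Minkowski}
Q_A(t) = \sum_{x \in A} t_x \, Q_A(\delta_x).
\end{equation}

Now let $t$ be strictly positive, so that $Q_A(t)$ has dimension $n$. Each facet lies in one of the hyperplanes $\{(fL_A)_x = t_x\}$ or $\{f_z = 0\}$. The point $tG_A$ belongs to $Q_A(t)$ and to all hyperplanes of the first kind. When $f_z = 0$ the constraint $f_z \le t_z + (fP_A)_z$ is automatic, so the face $\{f_z = 0\}$ is a copy of $Q_{A \setminus \{z\}}(t)$, with $t$ restricted to $A \setminus \{z\}$. Cutting $Q_A(t)$ into pyramids with apex $tG_A$, we obtain
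\[
\Vol Q_A(t) = \frac1n \sum_{z \in A} (tG_A)_z \, \Vol Q_{A \setminus \{z\}}(t).
\]
Here and below, the volume and the determinant attached to the empty set are $1$. The strong Markov property and Cramer's rule give
\[
G_A(x,z) = H_A(x,z) \, G_A(z,z) = H_A(x,z) \frac{\det L_{A \setminus \{z\}}}{\det L_A}.
\]
Therefore $W_A(t) := n! \det(L_A) \Vol Q_A(t)$ satisfies
\[
W_A(t) = \sum_{z \in A} W_{A \setminus \{z\}}(t) \sum_{x \in A} t_x H_A(x,z), \qquad W_\emptyset = 1.
\]
By \eqref{last} and induction on $n$,
\[
W_A(t) = \sum_{x_1, \ldots, x_n \in A} p_A(x_1 \cdots x_n) \, t_{x_1} \cdots t_{x_n}.
\]
Expand the left side using \eqref{Minkowski}. Both families of coefficients are symmetric, so they agree.
\end{proof}

\begin{corollary}
\label{C:psd}
If $o \in A$ and $|\xi| = \# A - 2$, then the matrix
\[
\bigl( p_A(x o \xi) \, p_A(y o \xi) - p_A(x y \xi) \, p_A(o o \xi) \bigr)_{x,y \in A}
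\]
is positive semidefinite.
\end{corollary}

\begin{proof}
We may assume that $\xi$ is supported on $A$, as otherwise the matrix is zero. For $u,v \in \bR^A$ put $q(u,v) := \sum_{x,y} u_x v_y \, p_A(xy\xi)$. If $u$ and $v$ are nonnegative, then Theorem~\ref{T:volume}, \eqref{Minkowski} and the Alexandrov--Fenchel inequality give
\[
q(u,v)^2 - q(u,u) \, q(v,v) \ge 0.
\]
The left side does not change when a multiple of $v$ is added to $u$. For strictly positive $v$ the inequality therefore holds for all $u \in \bR^A$. Now let $v \to \delta_o$.
\end{proof}

\section{Backward transition probabilities}
\label{S:backward}

For $A \in \bS_n$, the backward transition probabilities are
\[
\lambda_A(z) = \frac{p_{A \setminus \{z\}}(o^{n-1}) \, H_A(o,z)}{p_A(o^n)}.
\]
Inserting this into \eqref{def_hA} and using \eqref{last}, we find
\begin{equation}
\label{hA_ratio}
h_A(x) = \frac{p_A(x o^{n-1})}{p_A(o^n)}.
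\end{equation}
The function $H_A(\cdot,z)$ is harmonic for $P$ on $A \setminus \{z\}$, takes values in $[0,1]$, and equals $1$ at $z$. Hence
\begin{equation}
\label{defect}
0 \le h_A(x) - P h_A(x) \le \frac{\lambda_A(x)}{H_A(o,x)}, \qquad x \in A.
\end{equation}

We next show that a backward step is unlikely to remove a site near $o$, whatever the cluster. We prove this in a setting that allows some additional particles.

Fix a self-avoiding path $\gamma = (x_0, \ldots, x_\ell)$ of weight $\pi$ with $x_0 = o$, and fix a configuration $\zeta$. Release the particles of $\zeta$ in some order. Then release particles $1, 2, \ldots$ from $o$, each following its own infinite walk until it settles. Let $S_j$ be the occupied set after $j \ge 0$ of the latter particles have settled, so that $\bP\{S_N = A\} = p_A(\zeta o^N)$. Put
\[
\tau_k := \min\{j \ge 0 : x_0, \ldots, x_k \in S_j\}, \qquad \tau := \tau_\ell,
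\]
and let $J_j$ be the indicator of the event that walk $j$ begins with $\gamma$. In this setting, $C$ and $c$ denote positive constants that depend only on $\ell$ and on a lower bound for $\pi$. Their values may change from line to line.

\begin{lemma}
\label{L:late}
Suppose that $A$ contains $\gamma$ and $\bP\{S_N = A\} > 0$. For $1 \le j \le N$,
\begin{align}
\bP\{\tau = j \mid S_N = A\} &\le C/j, \label{late1} \\
\bP\{\tau = j-1, \, J_j = 1 \mid S_N = A\} &\le C/j^2. \label{late2}
\end{align}
\end{lemma}

\begin{proof}
Each of the two events forces $S_j$ to contain $\gamma$ and is conditionally independent of $S_N$ given $S_j$. It is thus enough to prove each bound for $j = N$, for all $N$ and $A$.

We prove \eqref{late1} for the paths $(x_0, \ldots, x_k)$ by induction on $k$. The case $k=0$ holds because $\tau_0 \le 1$. Let $k \ge 1$, and assume that \eqref{late1} holds for $(x_0, \ldots, x_{k-1})$ with a constant $a \ge 1$. Put $z := x_k$, and let $\cA$ be the family of finite sets that contain $x_0, \ldots, x_{k-1}$ but not $z$.

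Let $M \ge 0$ and $A' \in \cA$ satisfy $\bP\{S_M = A'\} > 0$, and put $i := \lfloor M/(4a) \rfloor$. Summing the induction hypothesis over $M - i < j \le M$ shows that $\tau_{k-1} \le M-i$ with conditional probability at least $2/3$. As $i+1 \ge (M+1)/(5a)$, we get
\begin{equation}
\label{room}
\bP\Bigl\{ M+1-\tau_{k-1} \ge \frac{M+1}{5a} \Bigm| S_M = A' \Bigr\} \ge \frac23.
\end{equation}

We claim that, for $r \in \{1,2\}$, $N \ge r$, and every set $A$ of size $|\zeta|+N$,
\begin{equation}
\label{insert}
\sum_{A' \in \cA} \bP\{S_{N-r} = A'\} \, p_A(A' z^r) \le \frac{C}{N^r} \, \bP\{S_N = A\},
\end{equation}
where the sum is over sets of size $|\zeta|+N-r$. To see this, modify the dynamics by halting every particle that reaches $z$, even if $z$ is occupied. Let $\xi'$ be the configuration obtained in this way from $\zeta o^N$. Only legal moves are made, so $\bP\{S_N = A\} = \bE[p_A(\xi')]$ by \eqref{legal}.

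In either dynamics, a {\em history} is the list of the particles' trajectories up to the times at which they stop. Its probability is the product of their weights. Take a history of the original dynamics with $M := N-r$ particles from $o$ and $S_M = A' \in \cA$. None of its trajectories meets $z$. Insert $r$ copies of $(x_0, \ldots, x_k)$ so that they occupy any $r$ of the positions $\tau_{k-1}+1, \ldots, N$. The inserted particles cross occupied sites and stop at $z$, and they do not affect the other particles. We thus obtain a history of the modified dynamics with $\xi' = A'z^r$, whose probability is at least $\pi^r$ times that of the original one. The construction is injective, because the inserted trajectories are precisely those that end at $z$. The number of choices is
\[
\binom{N - \tau_{k-1}}{r} \ge \frac{(M+1-\tau_{k-1})^r}{r!}.
\]
By \eqref{room} and $M+1 \ge N/2$, it follows that
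\[
\bP\{\xi' = A'z^r\} \ge c N^r \, \bP\{S_{N-r} = A'\}.
\]
Multiplying by $p_A(A'z^r)$ and summing over $A'$ proves \eqref{insert}.

If $\tau_k = N$ and $S_N = A$, then either $\tau_{k-1} = N$ or $S_{N-1} = A \setminus \{z\} \in \cA$. The induction hypothesis bounds the first possibility, and \eqref{insert} with $r=1$ bounds the second. This completes the induction and proves \eqref{late1}.

For \eqref{late2} we may assume $j = N \ge 3$. If $\tau = N-1$, then particle $N-1$ settles at $z = x_k$ for some $k \ge 1$, and $A' := S_{N-2}$ contains the rest of $\gamma$. Given this and $J_N = 1$, the probability that $S_N = A$ is $p_A(A' z x_\ell)$. By \eqref{Harnack}, this is at most $\pi^{-1} p_A(A'z^2)$. Apply \eqref{insert} with $r=2$ and sum over $k$.
\end{proof}

Taking $\zeta$ empty in \eqref{late1} gives $\lambda_A(x_\ell) \le C/\# A$ for every cluster $A$ that contains $\gamma$. For such clusters \eqref{defect} becomes
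\begin{equation}
\label{almost_harmonic}
0 \le h_A(x_\ell) - P h_A(x_\ell) \le C/\# A.
\end{equation}

\section{The Doob--Martin kernel}
\label{S:kernel}

Corollary~\ref{C:psd} provides a positive semidefinite matrix. The next lemma shows that its diagonal entries near $o$ are small. We keep the setting of Section~\ref{S:backward} and write $x := x_\ell$.

\begin{lemma}
\label{L:exch}
Let $N \ge 2$, and let $A$ be a set of size $|\zeta|+N$ that contains $\gamma$. Put $q_r := p_A(\zeta x^r o^{N-r})$ for $r = 0,1,2$. If $q_0 > 0$, then
\[
q_1^2 - q_0 q_2 \le \frac{C}{N} \, q_0^2.
\]
\end{lemma}

\begin{proof}
Write $\bP^*$ and $\bE^*$ for probability and expectation given $\{S_N = A\}$. Under $\bP^*$ we have $\tau \le N$.

Let $Y_i$ be the position of walk $i$ when it has either completed $\gamma$ or just made its first step that deviates from $\gamma$. The pairs $(J_i,Y_i)$ are i.i.d.\ under $\bP$, and $Y_i = x$ when $J_i = 1$. If $i > \tau$, then particle $i$ passes only through occupied sites before it arrives at $Y_i$, so it acts as a particle released at $Y_i$. Given $\tau = j$, the set $S_j$ and the pairs $(J_i,Y_i)_{j < i \le N}$, the probability that $S_N = A$ is therefore $p_A(S_j Y_{j+1} \cdots Y_N)$. This is symmetric in the pairs. Consequently, under $\bP^*$ and given $\tau = j$, the variables $J_{j+1}, \ldots, J_N$ are exchangeable.

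Let $F$ be the average of $J_{\tau+1}, \ldots, J_N$, with $F := 0$ if $\tau = N$. Separating the diagonal terms of $F^2$ from the others gives
\[
\bE^*[F^2] \le \bP^*\{\tau \le N-2, \, J_{N-1} = J_N = 1\} + \sum_{j=0}^{N-1} \frac{\bP^*\{\tau = j, \, J_{j+1} = 1\}}{N-j}.
\]
The first term equals $\pi^2 \, \bE[p_A(S_{N-2} x^2) ; \, \tau \le N-2]/q_0$, which is at most $\pi^2 q_2/q_0$. By \eqref{late2}, the sum is at most $C \sum_{j<N} (j+1)^{-2}(N-j)^{-1} \le C/N$. Hence
\begin{equation}
\label{second_moment}
\bE^*[F^2] \le \pi^2 \frac{q_2}{q_0} + \frac{C}{N}.
\end{equation}

Exchangeability also gives
\[
\bE^*[F] = \bP^*\{\tau \le N-1, \, J_N = 1\} = \frac{\pi}{q_0} \, \bE[p_A(S_{N-1} x) ; \, \tau \le N-1].
\]
By \eqref{Harnack} and \eqref{late1},
\[
\frac{\pi}{q_0} \, \bE[p_A(S_{N-1} x) ; \, \tau \ge N]
\le \frac{1}{q_0} \, \bE[p_A(S_{N-1} o) ; \, \tau \ge N]
= \bP^*\{\tau = N\} \le \frac{C}{N}.
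\]
Adding the last two displays yields $\pi q_1/q_0 \le \bE^*[F] + C/N$. Now square this bound and use $0 \le F \le 1$, Jensen's inequality and \eqref{second_moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Let $B \in \bS_m$ and $A \in \bS_n$. If $B \not\subseteq A$, then the kernel and the product both vanish, so assume $B \subseteq A$. Every site of $B$ is the end of a self-avoiding path from $o$ in $B$. We use these paths in \eqref{Harnack} and Lemma~\ref{L:exch}, so all constants have the stated dependence on $B$.

For a configuration $\zeta$ supported on $B$ with $|\zeta| \le m$, put
\[
\langle \zeta \rangle := \frac{p_A(\zeta o^{n - |\zeta|})}{p_A(o^n)}.
\]
Then $\langle B \rangle = K(B,A)$ by \eqref{kernel_p}, and $\langle x \rangle = h_A(x)$ by \eqref{hA_ratio}. By \eqref{Harnack},
\begin{equation}
\label{bracket_Harnack}
\langle x \zeta \rangle \le C \langle \zeta \rangle, \qquad x \in B, \ |\zeta| < m.
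\end{equation}
In particular, all the numbers $\langle \zeta \rangle$ are bounded by a constant.

Let $|\zeta| \le m-2$ and $\langle \zeta \rangle > 0$. By Corollary~\ref{C:psd}, the matrix
\[
\Gamma(x,y) := \langle x\zeta \rangle \langle y\zeta \rangle - \langle xy\zeta \rangle \langle \zeta \rangle, \qquad x,y \in B,
\]
is positive semidefinite. Lemma~\ref{L:exch}, applied with $N = n - |\zeta| \ge n/m$, bounds its diagonal entries by $C \langle \zeta \rangle^2/n$. The same bound then holds for every $|\Gamma(x,y)|$.

Fix $x \in B$ and put $e(\zeta) := \langle x\zeta \rangle - \langle x \rangle \langle \zeta \rangle$. This vanishes when $\zeta$ is empty. If $\langle \zeta \rangle > 0$, then
\[
e(y\zeta) = \frac{\langle y\zeta \rangle}{\langle \zeta \rangle} \, e(\zeta) - \frac{\Gamma(x,y)}{\langle \zeta \rangle}.
\]
If $\langle \zeta \rangle = 0$, then $e(y\zeta) = 0$ by \eqref{bracket_Harnack}. In both cases $|e(y\zeta)| \le C|e(\zeta)| + C/n$. By induction, $|e(\zeta)| \le C/n$ whenever $|\zeta| \le m-1$. Splitting off the sites of $B$ one at a time now gives $|\langle B \rangle - \prod_{x \in B} \langle x \rangle| \le C/n$.
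\end{proof}

\section{Examples of harmonic functions}
\label{S:harmonic}

We first observe that an aggregation chain always forgets its past, even when the driving walk does not.

\begin{lemma}
\label{L:tail}
For $B \in \bS_m$ and $n \ge m$,
\[
\Var\bigl( \bP\{R_m = B \mid R_n\} \bigr) \le \frac{1}{4 \lfloor n/m \rfloor}.
\]
Moreover, $\bP\{R_m = B \mid R_n\} \to \bP\{R_m = B\}$ almost surely, and the tail $\sigma$-field of $(R_n)_{n \in \bN}$ is trivial.
\end{lemma}

\begin{proof}
Put $k := \lfloor n/m \rfloor$ and let $B_1, \ldots, B_k$ be independent copies of $R_m$. Let $R'$ be the set occupied after releasing the configuration $B_1 \cdots B_k \, o^{n-km}$. The moves that turn $o^m$ into one of the $B_i$ remain legal when further particles are present. By \eqref{legal}, we therefore have for each $i$
\[
\bP\{B_i = B, \, R' = A\} = \bP\{R_m = B\} \, p_A(B o^{n-m}).
\]
That is, $(B_i,R')$ has the law of $(R_m,R_n)$. It follows that $\bP\{R_m = B \mid R_n\}$ has the law of
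\[
\bE\Bigl[ \frac1k \sum_{i=1}^k \ind\{B_i = B\} \Bigm| R' \Bigr],
\]
whose variance is at most $1/(4k)$.

By the Markov property, $\bP\{R_m = B \mid R_n\}$ is a reverse martingale that converges almost surely to the conditional probability of $\{R_m = B\}$ given the tail $\sigma$-field. The variance bound shows that the limit is constant. Any tail event $T$ thus satisfies $\bP(T \mid R_1, \ldots, R_m) = \bP(T \mid R_m) = \bP(T)$ for all $m$, and so $\bP(T) \in \{0,1\}$.
\end{proof}

\begin{proposition}
\label{P:harmonic}
For $h \in \cH$, the function $\Phi_h$ belongs to the minimal boundary. Its infinite bridge is the aggregation chain driven by $P^h$, and the union of the states of this chain is almost surely $D_h$. The map $h \mapsto \Phi_h$ is injective.
\end{proposition}

\begin{proof}
The matrix $P^h$ on $D_h$ satisfies our standing assumptions. Only the third needs comment: for finite $A \subseteq D_h$, the restriction of $P^h$ to $A$ is conjugate to $P_A$, so its powers tend to zero.

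The $P^h$-weight of a path from $o$ to $y$ in $D_h$ is $h(y)$ times its $P$-weight. For a cluster $B \subseteq D_h$ and $y \in \partial B$, the probability of a step from $B$ to $B \cup \{y\}$ is therefore multiplied by
\[
h(y) = \Phi_h(B \cup \{y\})/\Phi_h(B)
\]
when $P$ is replaced by $P^h$. If $B \not\subseteq D_h$, then $\Phi_h$ vanishes at $B$ and at all larger clusters. Hence $\Phi_h$ is harmonic, and its bridge is the aggregation chain driven by $P^h$. Lemma~\ref{L:tail}, applied to $P^h$, shows that $\Phi_h$ is extremal.

Given a path from $o$ in $D_h$, infinitely many of the $P^h$-walks begin with it. Each of them occupies a new site of the path unless the path is already full. Thus every site of $D_h$ is eventually occupied.

Finally, $D_h$ is the union of the clusters on which $\Phi_h$ is positive, and the display above recovers $h$ on $D_h \setminus \{o\}$ from $\Phi_h$.
\end{proof}

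\section{Proof of Theorem~\ref{T:main}}
\label{S:proof}

Part (b) was proved in Section~\ref{S:kernel}. The other parts follow from it by way of the next lemma.

\begin{lemma}
\label{L:limit}
Let $A_k$ be clusters with $\# A_k \to \infty$, and suppose that $h_{A_k}$ converges pointwise to $g : V \to [0,\infty]$.
\begin{itemize}
\item[(i)] If some path from $o$ to $x$ lies in $A_k$ for all large $k$, then $g(x) = Pg(x) < \infty$.
\item[(ii)] Let $D$ be the set of sites that can be reached from $o$ by a path in $\{g>0\}$. Let $h$ equal $g$ on $D$ and $0$ elsewhere. Then $h \in \cH$ and $K(\cdot,A_k) \to \Phi_h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take the path to be self-avoiding. Finiteness follows from \eqref{Harnack} and \eqref{hA_ratio}. The equation follows from \eqref{almost_harmonic}, because $Ph_{A_k}(x)$ is a finite sum.

(ii) We have $g(o) = 1$. Since $h_{A_k}$ vanishes outside $A_k$, each site of $D$ lies in $A_k$ for all large $k$. So (i) applies on $D$. By the definition of $D$ we have $g = 0$ on $\partial D$, and hence $h \in \cH$.

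By Theorem~\ref{T:main}(b), it remains to show that $\prod_{x \in B} h_{A_k}(x) \to \Phi_h(B)$ for each cluster $B$. This is clear if $B \subseteq D$. Otherwise $B$ contains a site of $\partial D$, so one factor tends to zero. When $B \subseteq A_k$, the other factors are bounded uniformly in $k$ by \eqref{Harnack}. When $B \not\subseteq A_k$, the product is zero. The limit is therefore $0 = \Phi_h(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a) and (c)]
Every sequence of clusters with $\# A_k \to \infty$ has a subsequence to which Lemma~\ref{L:limit} applies. So every point of the full boundary is of the form $\Phi_h$. Together with Proposition~\ref{P:harmonic} and the general facts recalled in the Introduction, this proves (a).

For (c), consider any subsequence along which $h_{A_k}$ has a pointwise limit $g$, and let $h' \in \cH$ be the function that Lemma~\ref{L:limit}(ii) builds from $g$. Along this subsequence $K(\cdot,A_k) \to \Phi_{h'}$. By compactness and the injectivity of $h \mapsto \Phi_h$, it is enough to show that $h' = h$ if and only if $g = h$ on $D_h$.

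If $h' = h$, then $g = h$ on $D_h$ by construction. Conversely, suppose that $g = h$ on $D_h$. For $x \in D_h$, Lemma~\ref{L:limit}(i) gives
\[
Pg(x) = g(x) = h(x) = \sum_{y \in D_h} P(x,y) g(y).
\]
Hence $g = 0$ on $\partial D_h$, and so $h' = h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Liouville}]
Assume (i), and let $A_k$ be as in (ii). By Lemma~\ref{L:limit}(i), every subsequential limit of $h_{A_k}$ is finite and harmonic on all of $V$, so it is identically $1$. Theorem~\ref{T:main}(c) gives (ii).

Assume (ii), and let $(R_n^\infty)_{n \in \bN}$ be an infinite bridge that eventually occupies every site. For $B \in \bS_m$ and $n \ge m$,
\[
\bP\{R_m^\infty = B\} = \bP\{R_m = B\} \, \bE[K(B,R_n^\infty)].
\]
The expectation tends to $1$ by bounded convergence, which proves (iii).

Assume (iii), and let $f = Pf$ be nonnegative. Then $h := (1+f)/(1+f(o))$ lies in $\cH$ and has $D_h = V$. Proposition~\ref{P:harmonic} forces $h \equiv 1$, so (i) holds.

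For simple random walk on $\bZ^d$, (i) is the classical Liouville theorem.
\end{proof}

\section{Examples of boundaries}
\label{S:examples}

\begin{example}
\label{E:tree}
Let $V$ be the set of finite binary words, let $o$ be the empty word, and let $P(v,v0) = P(v,v1) = 1/2$. The aggregation chain is the digital search tree chain. The elements of $\cH$ are the functions
\begin{equation}
\label{tree_h}
h(v) = 2^{|v|} \, \nu\{\text{strings that begin with } v\},
\end{equation}
where $|v|$ is the length of $v$ and $\nu$ is a probability measure on $\{0,1\}^\infty$. A $P^h$-walk reads a string with law $\nu$. This recovers the boundary found in \cite{EGW}.

Suppose that the two subtrees of the root of $A \in \bS_n$ have sizes $a, b \ge 1$. Then $h_A(0) = 2a/(n-1)$ and $h_A(1) = 2b/(n-1)$, whereas
\[
K(\{o,0,1\},A) = \frac{4ab}{(n-1)(n-2)}.
\]
For $a = b$, the error in Theorem~\ref{T:main}(b) is exactly $1/(n-2)$.
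\end{example}

\begin{example}
For simple random walk on $\bZ$ with $o = 0$, the set $\cH$ consists of the constant $1$ and the functions $x \mapsto \max(1 + x/a, \, 0)$ with $a \in \bZ \setminus \{0\}$. The numbers $n! \, \bP\{R_n = A\}$ are the Eulerian numbers, and we recover the boundary found in \cite{GO}.
\end{example}

\begin{example}
For simple random walk on $\bZ^d$, a boundary point consists of an infinite connected set $D \ni o$ and a positive harmonic function on $D$ that vanishes outside $D$ and equals $1$ at $o$. Every such $D$ occurs. Indeed, take clusters $A_k$ increasing to $D$. By Lemma~\ref{L:limit}(i), any subsequential limit of $h_{A_k}$ is harmonic on $D$ and zero elsewhere, and it is positive on $D$ by connectedness. If $D$ carries only one such function, then the bridges to $A_k$ have a limit that does not depend on how $D$ is exhausted.
\end{example}

\section{Radix sort on a general graph}
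\label{S:radix}

We finish with the radix sort rule. Fix a bucket size $b \ge 1$. A {\em state} is a pair $c = (O,\xi)$, where $O$ is a finite set of {\em open} sites and $\xi$ is a configuration. There are two kinds of moves. A site that is not open and holds more than $b$ particles may be opened, and a particle on an open site may take a step according to $P$. A state is {\em stable} if no move is possible. We identify $\xi$ with $(\emptyset,\xi)$, and we superpose states by $(O,\xi)(O',\xi') := (O \cup O', \xi\xi')$.

Give each site an independent stack of i.i.d.\ steps, to be used in order by the particles that leave it. Moves at different sites then commute, and no move disables a move at another site. By the usual argument for abelian networks \cite{DF, BL}, neither termination nor the final state depends on the order of the moves. Write $[c]$ for the law of the stable state reached from $c$. It is a subprobability measure, because the moves may go on forever. The moves that stabilize $c$ can also be made in $cc'$, omitting the opening of sites that are already open. Hence
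\begin{equation}
\label{superpose}
[cc'] = \sum_s [c](s) \, [sc'].
\end{equation}

The {\em radix chain driven by $P$} starts from the empty state and steps from $s$ according to $[so]$. It is killed if stabilization fails. Its law at time $n$ is $[o^n]$, whose support we denote by $\bT_n$, and we put $\bT := \bigsqcup_{n \ge 0} \bT_n$. Harmonic functions are normalized to equal $1$ at the empty state. Call $P$ {\em separating} if the chain is almost surely never killed. For $h \in \cH$ define
\[
\Psi_h(O, x_1 \cdots x_n) := \ind\{O \subseteq D_h\} \prod_{i=1}^n h(x_i).
\]

\begin{theorem}
\label{T:radix}
The extremal normalized nonnegative harmonic functions of the radix chain driven by $P$ are exactly the functions $\Psi_h$ for which $h \in \cH$ and $P^h$ is separating. The corresponding infinite bridge is the radix chain driven by $P^h$.
\end{theorem}

\begin{proof}
Let $h \in \cH$. Every site visited during a stabilization ends up open or occupied, and a site that is open or occupied stays so. Comparing the weights of trajectories, we see that the radix chain driven by $P^h$ has transition probabilities
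\[
[so](t) \, \Psi_h(t)/\Psi_h(s), \qquad \Psi_h(s) > 0.
\]
We also see that if $\Psi_h(s) = 0$, then $\Psi_h$ vanishes at all successors of $s$. So $\Psi_h$ is harmonic exactly when $P^h$ is separating. In that case the proof of Lemma~\ref{L:tail}, with \eqref{superpose} in place of \eqref{legal}, shows that the chain driven by $P^h$ has a trivial tail $\sigma$-field. Thus $\Psi_h$ is extremal.

Conversely, let $\Psi$ be extremal. We first show that it is multiplicative, by the argument of the Vershik--Kerov ring theorem (see \cite{Ker}). Call $c$ {\em admissible} if $[c]$ is supported on $\bT$, and then put $\Psi[c] := \sum_s [c](s) \Psi(s)$. For $s \in \bT_m$ and $t \in \bT_n$, \eqref{superpose} gives
\[
[o^m](s) \, [st] \le [o^m t], \qquad [o^n](t) \, [o^m t] \le [o^{m+n}].
\]
Superpositions of admissible states are therefore admissible. Moreover, $t \mapsto \Psi[st]$ is harmonic and is bounded by $\Psi(t)/[o^m](s)$. By extremality it is a multiple of $\Psi$, and its value at the empty state is $\Psi(s)$. Using \eqref{superpose} again, we obtain
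\begin{equation}
\label{multiplicative}
\Psi[cc'] = \Psi[c] \, \Psi[c']
\end{equation}
for admissible $c$ and $c'$ with $\Psi[c]$ and $\Psi[c']$ finite.

Write $O(s)$ for the open set of $s$, and let $U$ be the union of the sets $O(s)$ with $\Psi(s) > 0$. Some $s \in \bT_{b+1}$ has $\Psi(s) > 0$, so $o \in U$. By \eqref{multiplicative}, each finite subset of $U$ lies in $O(s)$ for a single $s$ with $\Psi(s) > 0$.

If $s \in \bT$ and $x \in O(s) \cup \partial O(s)$, then a particle can travel from $o$ to $x$ through open sites. Hence $[sx]$ is bounded by a multiple of $[so]$, so $sx$ is admissible and $\Psi[sx] < \infty$. For $x \in U \cup \partial U$, choose such an $s$ with $\Psi(s) > 0$ and put
\[
h(x) := \Psi[sx]/\Psi(s).
\]
The choice does not matter, since $\Psi[sx] \Psi(s') = \Psi[ss'x] = \Psi(s) \Psi[s'x]$. Put $h := 0$ at all other sites.

Harmonicity of $\Psi$ gives $h(o) = 1$. For $x \in O(s)$ we have $[sx] = \sum_y P(x,y) [sy]$, so $h = Ph$ on $U$. If $x \in \partial U$, then $x$ is open in every stable state reached from $(sx)^{b+1}$. By the definition of $U$ and \eqref{multiplicative}, we get $\Psi[sx]^{b+1} = 0$, and so $h(x) = 0$. Finally, if $h$ vanishes at a site of $U$, then it vanishes at all successors of that site. Every site of $U$ can be reached from $o$ within $U$, so every site of $D_h$ can be reached within $D_h$. Thus $h \in \cH$.

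Let $t = (O, x_1 \cdots x_n) \in \bT_n$ with $n \ge 1$. If $O \not\subseteq U$, then $\Psi(t) = 0 = \Psi_h(t)$. Otherwise choose $s$ with $\Psi(s) > 0$ and $O \cup \{o\} \subseteq O(s)$. Then $t s^n = (sx_1) \cdots (sx_n)$, and \eqref{multiplicative} gives $\Psi(t) = \prod_i h(x_i)$. If $h$ vanishes at some site of $O$, then this product is zero, because a particle has traveled from that site through open sites to one of the $x_i$. Hence $\Psi = \Psi_h$. By the first paragraph, $P^h$ is separating.
\end{proof}

\begin{remark}
On the binary tree of Example~\ref{E:tree} with $b=1$, the open sites are the internal vertices of the radix sort tree and the particles are its leaves. For $h$ as in \eqref{tree_h}, the matrix $P^h$ is separating if and only if $\nu$ is diffuse. Theorem~\ref{T:radix} then reduces to the classification of extremal infinite bridges in \cite[Theorem~1.1]{EW}. For the radix sort rule on a general graph we have no analogue of Theorem~\ref{T:volume}, and we do not determine the full boundary.
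\end{remark}

\end{document}
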